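\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dist}{\mathsf{d}}
\newcommand{\neb}{\mathcal{N}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\emptyset}{\varnothing}
\DeclareMathOperator{\CAT}{CAT}
\DeclareMathOperator{\depth}{depth}

\begin{document}

\title[A short proof of relative cocompactness]
{A short proof of relative cocompactness for dual cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hruska and Wise proved that a relatively hyperbolic group acts relatively
cocompactly on the $\CAT(0)$ cube complex dual to finitely many orbits of
relatively quasiconvex walls. We give a short proof of the full form of their
theorem. The halfspaces of any cube have a common coarse center in the cusped
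space, and the depth of this center determines whether the cube lies in the
cocompact part or in a peripheral subcomplex. The argument uses neither packing
theorems nor maximal cubes, and the subgroups stabilizing the walls need not be
finitely generated.
\end{abstract}

\maketitle

{\tiny\tableofcontents}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Sageev's construction turns a system of walls in a group $G$ into an action of
$G$ on a $\CAT(0)$ cube complex \cite{Sageev95}. The usefulness of this action
depends on the size of its quotient. When $G$ is word-hyperbolic and the walls
come from finitely many quasiconvex subgroups, Sageev showed that the quotient
is compact \cite{Sageev97}.

In a relatively hyperbolic group, arbitrarily many walls can cross one another
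along a peripheral subgroup, and compactness can fail. Hruska--Wise proved that
all of the failure is confined to subcomplexes associated with the peripheral
subgroups \cite{HW14}. Their theorem is an ingredient in Wise's work on cusped
hyperbolic $3$--manifolds \cite{Wise21}.

\subsection{The goal of this paper}

Our purpose is to prove the Hruska--Wise theorem by a direct argument with thin
polygons. We state it here in abbreviated form. The complete statement, which
identifies the subcomplexes $C(P)$ in three different ways, is
Theorem~\ref{thm:Main}.

\begin{thm}[Relative cocompactness]
\label{thm:Intro}
Suppose the finitely generated group $G$ is hyperbolic relative to $\PP$.
Let $C$ be the cube complex dual to the translates of finitely many walls, each
associated with a relatively quasiconvex subgroup. Then there are a compact
subcomplex $K$ and, for each $P\in\PP$, a $P$--invariant subcomplex $C(P)$ such
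that the translates of $K$ and of the $C(P)$ cover $C$, and
$gC(P)\cap g'C(P')\subseteq GK$ whenever $gP\ne g'P'$.
\end{thm}

The idea is to treat a cube as a family of halfspaces of $G$, any two of which
meet or are adjacent. Connect the points of each halfspace by geodesics in the
cusped space. A Helly argument produces one point $p$ near all of the resulting
sets. If $p$ is near $G$, then all the halfspaces meet a ball of uniform radius,
and this leaves finitely many orbits of cubes. If $p$ is deep in a horoball,
then each halfspace has infinite coarse intersection with the coset below that
horoball, and the cube is peripheral. Finally, a halfspace that comes near two
peripheral cosets must come near the place where the line joining their
parabolic points passes through $G$. This controls the intersections.

\subsection{Earlier work}

Sageev's proof in the hyperbolic case, as explained by Niblo--Reeves
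\cite{NR03}, finds a point near $n$ pairwise close quasiconvex cosets, with an
error depending on $n$. It then bounds $n$ using the work of
Gitik--Mitra--Rips--Sageev \cite{GMRS98}. Hruska--Wise developed the relative
version of these two steps in \cite{HW09}. Their proof of
\cite[Thm~7.10]{HW14}, the only proof of that theorem known to us, rests on
Theorem~8.9 and Propositions 6.5 and~7.8 of \cite{HW09}. To apply these results
they show that transverse walls have close cosets, identify maximal cubes with
finite maximal transverse families, and treat separately the cubes lying in no
maximal cube. We need none of these steps. The first is where they use finite
generation of the wall subgroups, and we are able to drop that hypothesis.

Several of our ingredients are due to others. The Helly theorem with an error
independent of $n$ is due to Chepoi--Dragan--Vax\`es \cite[Sec~5]{CDV17}, and
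our proof of Lemma~\ref{lem:Helly} follows their device of looking at the set
farthest from a basepoint. Haettel--Hoda--Petyt pointed out that this theorem
simplifies the proof of bounded packing in hyperbolic groups \cite{HHP23}.
Hruska--Wise observed that halfspaces are relatively quasiconvex
\cite[Lem~7.9]{HW14}, and they bounded the intersections of peripheral
subcomplexes by finding a point near every halfspace of a cube. Our contribution
is to prove the entire theorem in this way, by applying the Helly argument to
halfspaces in the cusped space of Groves--Manning.

All of these ingredients are proved below. Apart from definitions and elementary
hyperbolic geometry, we quote only Theorem~\ref{thm:Background}, which expresses
the hypotheses in terms of the cusped space.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Walls and the dual cube complex}
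\label{sec:Walls}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

The definitions in this section are those of \cite{HW14}. Throughout, $G$ is a
group with a finite generating set $S$ and Cayley graph $\Gamma$.

\subsection{Walls in a group}

The \emph{frontier} of $U\subseteq G$ consists of the points of $U$ having a
neighbor in $G-U$. A subset of $G$ is \emph{$H$--finite} if it lies in $HE$ for
some finite $E\subseteq G$.

\begin{defn}[$H$--wall]
For $H\le G$, an \emph{$H$--wall} is an $H$--invariant unordered pair $\{U,V\}$
of subsets, its \emph{halfspaces}, such that $U\cup V=G$, the set $U\cap V$ is
$H$--finite, and the frontiers of $U$ and $V$ are $\ddot H$--finite. Here
$\ddot H\le H$ is the subgroup of index at most $2$ preserving each halfspace.
\end{defn}

The choice of $S$ is immaterial, because the frontier for one finite generating
set lies in a bounded neighborhood of the frontier for any other.

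Fix subgroups $H_1,\dots,H_k$ and an $H_i$--wall $\{U_i,V_i\}$ for each $i$.
From now on a \emph{wall} is a translate $\{gU_i,gV_i\}$, labeled by $i$, and a
\emph{halfspace} is a halfspace of a wall. As in \cite{HW14}, walls with
different labels may have the same halfspaces, provided that these do not form a
nontrivial partition of $G$. This proviso ensures that the dual complex is
connected, and it plays no role in our argument.

\begin{lem}[Walls are locally finite]
\label{lem:LocallyFinite}
If $E\subseteq G$ is finite, there are only finitely many walls both of whose
halfspaces meet $E$.
\end{lem}

\begin{proof}
We may enlarge $E$ so that it spans a connected subgraph of $\Gamma$. Choose a
finite $E_i$ such that $H_iE_i$ contains $U_i\cap V_i$ and the frontier of
$U_i$. If $E$ meets both $gU_i$ and $gV_i$, then it meets $gU_i\cap gV_i$ or the
frontier of $gU_i$. Hence $gH_i$ meets the finite set $EE_i^{-1}$. There are
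finitely many such cosets, and the coset $gH_i$ determines the wall
$\{gU_i,gV_i\}$.
\end{proof}

\subsection{Cubes}

A \emph{$0$--cube} of the dual cube complex $C$ chooses one halfspace of each
wall, subject to two rules: any two chosen halfspaces, possibly equal, have
nonempty intersection, and each element of $G$ belongs to all but finitely many
of them. An \emph{$n$--cube} $c$ is spanned by $2^n$ such $0$--cubes that make
all possible choices on some $n$ walls and agree on the remaining walls
\cite[Sec~3]{HW14}. The \emph{halfspaces of $c$} are those chosen by at least
one $0$--cube of $c$.

\begin{lem}[Halfspaces of a cube]
\label{lem:Cube}
The halfspaces of a cube are nonempty, any two are at distance at most $1$ in
$\Gamma$, and all but finitely many contain the identity.
\end{lem}

\begin{proof}
The first and last assertions follow from the rules for $0$--cubes. Two
halfspaces of $c$ from different walls are chosen by a common $0$--cube, so they
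intersect. Two from the same wall are nonempty and cover the vertices of the
connected graph $\Gamma$, so they intersect or are joined by an edge.
\end{proof}

\subsection{Subcomplexes induced by a subset}

Give $G$ a left-invariant metric that is \emph{proper}, meaning that balls are
finite. A word metric is an example. Let $\neb_r(Y)$ denote the closed
$r$--neighborhood in $G$ of a subset $Y$.

\begin{defn}[Induced subcomplexes]
\label{defn:Induced}
For $Y\subseteq G$ and $r\ge0$ we define three subcomplexes of $C$, as in
\cite[Def~7.4]{HW14}. A cube $c$ belongs to:
\begin{enumerate}
\item $C_r(Y)$ if each halfspace of $c$ meets $\neb_r(Y)$;
\item $C_{r*}(Y)$ if each halfspace of $c$ has infinite intersection with
$\neb_r(Y)$;
\item $C_*(Y)$ if each halfspace $U$ of $c$ has infinite intersection with
$\neb_r(Y)$ for some $r$, which may depend on $U$.
\end{enumerate}
\end{defn}

Writing $\heartsuit$ for any of $r$, $r*$, $*$, we have
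$gC_\heartsuit(Y)=C_\heartsuit(gY)$. Moreover, for $r\ge r_0$ we have
\begin{equation}
\label{eqn:Inclusions}
   C_{r_0*}(Y)\subseteq C_{r*}(Y)\subseteq C_r(Y)\cap C_*(Y).
\end{equation}
We abbreviate $C_R(\{g\})$ to $C_R(g)$. The complex $C_R(1)$ is \emph{compact}:
by Lemma~\ref{lem:LocallyFinite}, all but finitely many walls have just one
halfspace meeting $\neb_R(1)$, so $C_R(1)$ has finitely many $0$--cubes.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relative hyperbolicity and quasiconvexity in the cusped space}
\label{sec:Cusped}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Let $\PP$ be a finite collection of infinite subgroups of $G$. A
\emph{peripheral coset} is a set $Y=gP$ with $g\in G$ and $P\in\PP$. Suppose
that $S\cap P$ generates $P$ for each $P\in\PP$. Then $Y$ is the vertex set of a
connected subgraph $\Gamma_Y\subseteq\Gamma$, a translate of the Cayley graph
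of~$P$.

\begin{defn}[Cusped space \cite{GM08}]
The \emph{horoball} over $Y$ is the graph with vertex set
$Y\times\{0,1,2,\dots\}$ and the following edges. A \emph{vertical} edge joins
$(y,n)$ to $(y,n+1)$. A \emph{horizontal} edge joins $(y,n)$ to $(y',n)$ when
$y\ne y'$ are at distance at most $2^n$ in $\Gamma_Y$. The \emph{cusped space}
$X$ is obtained from $\Gamma$ by attaching the horoball over each peripheral
coset $Y$, identifying its level $0$ with $\Gamma_Y$.
\end{defn}

The graph $X$ is locally finite and $G$ acts on it. Its path metric $\dist$
therefore restricts to a proper left-invariant metric on $G$, which is at most
the word metric. All points of $X$ considered below are vertices.

\begin{defn}[Relatively quasiconvex set]
The \emph{join} $J(A)$ of $A\subseteq G$ is the union of all geodesics of $X$
with both endpoints in $A$. In particular $A\subseteq J(A)$. We call $A$
\emph{$\kappa$--relatively quasiconvex} if every point of $G\cap J(A)$ is within
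$\dist$--distance $\kappa$ of $A$.
\end{defn}

The following standard facts are all that we use about relative hyperbolicity.

\begin{thm}
\label{thm:Background}
Suppose $G$ is finitely generated and hyperbolic relative to $\PP$.
\begin{enumerate}
\item Each $P\in\PP$ is finitely generated, so $S$ can be chosen as above
\cite[Prop~2.29]{Osin06}.
\item The cusped space $X$ is Gromov hyperbolic \cite[Thm~3.25]{GM08}.
\item Each relatively quasiconvex subgroup of $G$ is a $\kappa$--relatively
quasiconvex set for some $\kappa$.
\end{enumerate}
\end{thm}

Item (3) is the definition of a relatively quasiconvex subgroup
(\cite[Def~6.4]{HW14}, or (QC-3) in \cite{Hruska10}) applied to the action on
$X$ with basepoint $1$. The definition is independent of the choice of cusp
uniform action by \cite[Sec~7]{Hruska10}; see \cite[App~A]{MMP10} for the case
of $X$.

Since $X$ is proper and hyperbolic, distinct points of $X\cup\partial X$ are
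joined by geodesics, and triangles with corners in $X\cup\partial X$ are
uniformly thin \cite[Ch~2]{CDP90}. Cutting along diagonals, we may fix an
integer $\delta$ such that \emph{in every geodesic polygon with at most eight
sides, possibly degenerate or with ideal corners, each point of a side is within
$\delta$ of one of the other sides.}

We record three features of $X$ that are immediate from its construction.

\smallskip
\noindent\textbf{Feet:}
A point $x=(y,n)$ of a horoball has \emph{depth} $n$ and \emph{foot}
$\bar x=y$. A point of $G$ has depth $0$ and is its own foot. Since
$\dist(x,\bar x)=\depth(x)=\dist(x,G)$, we have
\begin{equation}
\label{eqn:Foot}
   \dist(g,\bar x)\le 2\,\dist(g,x)
   \qquad\text{for all $g\in G$ and $x\in X$.}
\end{equation}

\noindent\textbf{Parabolic points:}
The vertical rays over the points of $Y$ are geodesics with a common endpoint
$\xi_Y\in\partial X$. A path can enter or leave the positive depth part of the
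horoball over $Y$ only through $Y$. So if $Y\ne Y'$, then $\xi_Y\ne\xi_{Y'}$,
and any geodesic line from $\xi_Y$ to $\xi_{Y'}$ meets $G$.

\smallskip
\noindent\textbf{Excursions:}
Let $w\in J(A)$ have positive depth in the horoball over $Y$. Follow a geodesic
defining $J(A)$ from $w$ in both directions until it reaches $G$. This gives a
segment $[y,y']$ containing $w$, which we call an \emph{excursion}, with
$y,y'\in Y\cap J(A)$ and $\dist(y,y')\ge2\depth(w)$.

\begin{lem}[Near the join $\Longrightarrow$ Near the set]
\label{lem:Join}
If $A$ is nonempty and $\kappa$--relatively quasiconvex, then every $g\in G$
satisfies
\[
   \dist(g,A)\le 2\,\dist\bigl(g,J(A)\bigr)+2\delta+\kappa.
\]
\end{lem}

\begin{proof}
Let $w$ be a point of $J(A)$ nearest to $g$. If $w\in G$, the inequality is
clear. Otherwise $w$ lies on an excursion $[y,y']$, which forms a triangle with
the vertical rays from $y$ and $y'$ to $\xi_Y$. Thus $w$ is within $\delta$ of a
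point whose foot is $y$ or $y'$. By \eqref{eqn:Foot} this foot is within
$2\,\dist(g,w)+2\delta$ of $g$, and it lies in $G\cap J(A)$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Relative cocompactness}
\label{sec:Main}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We now assume that $(G,\PP)$ is relatively hyperbolic and that $H_1,\dots,H_k$
are relatively quasiconvex. Until Section~\ref{sub:Conclusion}, distances and
neighborhoods are measured with the metric $\dist$ of $X$.

\subsection{The center of a cube}

The first lemma adapts the Helly theorem of \cite{CDV17} to joins. It uses
nothing about $X$ except hyperbolicity. Let $L=3\delta+2$.

\begin{lem}[Cubes have centers]
\label{lem:Helly}
For each cube $c$ there is a point $p\in X$ within distance $L$ of $J(U)$ for
every halfspace $U$ of $c$.
\end{lem}

\begin{proof}
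By Lemma~\ref{lem:Cube}, only finitely many of the distances
$\dist\bigl(1,J(U)\bigr)$ are nonzero. Let $\rho$ be their maximum. If
$\rho\le\delta+2$, take $p=1$. Otherwise choose a halfspace $U_0$ attaining the
maximum and a point $q_0\in J(U_0)$ with $\dist(1,q_0)=\rho$. Let $p$ be the
point of a geodesic $[1,q_0]$ at distance $\delta+2$ from $q_0$. Since $q_0$ is
a point of $J(U_0)$ nearest to $1$, we have
$\dist\bigl(p,J(U_0)\bigr)=\delta+2$.

Let $U$ be any halfspace of $c$. Choose $q\in J(U)$ with $\dist(1,q)\le\rho$,
and use Lemma~\ref{lem:Cube} to choose $u_0\in U_0$ and $u\in U$ with
$\dist(u_0,u)\le1$. We can travel from $q_0$ to $u_0$ along two geodesics in
$J(U_0)$: the first goes to some point of $U_0$, and the second goes on to
$u_0$. Likewise we can travel from $u$ to $q$ along two geodesics in $J(U)$.
Together with $[1,q_0]$, $[u_0,u]$, and $[q,1]$, these form a heptagon.

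So $p$ is within $\delta$ of a point $x$ on a side other than $[1,q_0]$. The
three sides from $q_0$ to $u$ lie within $1$ of $J(U_0)$, so they do not contain
$x$. If $x\in J(U)$, we are done. Otherwise $x\in[q,1]$. Then
$\dist(1,x)\ge\rho-2\delta-2$, so $\dist(x,q)\le2\delta+2$ and
$\dist(p,q)\le L$.
\end{proof}

\subsection{The geometry of a halfspace}

\begin{lem}[Halfspaces are relatively quasiconvex]
\label{lem:Halfspace}
There exists $\kappa$ such that every halfspace is $\kappa$--relatively
quasiconvex.
\end{lem}

\begin{proof}
There are finitely many orbits of halfspaces, so it suffices to treat one
halfspace $U\ne\emptyset,G$ of an $H$--wall, where $H$ is $\kappa_H$--relatively
quasiconvex. The frontier $F$ of $U$ is nonempty, $\ddot H$--invariant, and
$\ddot H$--finite. Hence the Hausdorff distance between $F$ and $H$ is at most
some $m\ge1$.

Let $g\in G-U$ lie on a geodesic $\gamma$ with endpoints in $U$. Between one
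endpoint and $g$, the path $\gamma$ has an edge $vw$ with $\bar v\in U$ and
$\bar w\notin U$. We claim that $v$ is within distance $1$ of a point $x$ with
$\bar x\in F$. If the edge lies in $\Gamma$, take $x=v$. If not, it is a
horizontal edge at some depth $n$ over some $Y$. Then $\Gamma_Y$ contains a path
of length at most $2^n$ from $\bar v$ to $\bar w$. This path contains a point
$f\in F$, and we take $x=(f,n)$.

Choose $h\in H$ within $m$ of $\bar x$. Obtain $v',x',h'$ in the same way from
the other endpoint of $\gamma$. Consider an octagon with corners
\[
   v,\ x,\ \bar x,\ h,\ h',\ \bar x',\ x',\ v',
\]
in which $[x,\bar x]$ and $[\bar x',x']$ are vertical, and $[v',v]$ is the
subpath of $\gamma$, which contains $g$. If $g$ is within $\delta$ of $[h,h']$,
then $\dist(g,H)\le4\delta+\kappa_H$ by Lemma~\ref{lem:Join}. Otherwise $g$ is
within $\delta+m$ of one of the two vertical sides, and
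$\dist(g,F)\le2(\delta+m)$ by \eqref{eqn:Foot}. In both cases
$\dist(g,U)\le4\delta+\kappa_H+2m$.
\end{proof}

Fix $\kappa\ge0$ as in Lemma~\ref{lem:Halfspace}.

\begin{lem}[Large overlap $\Longrightarrow$ Infinite overlap]
\label{lem:Overlap}
There exists $D\ge0$ such that for each halfspace $U$ and peripheral coset $Y$,
the set $Y\cap\neb_\kappa(U)$ is infinite or has diameter at most $D$.
\end{lem}

\begin{proof}
Suppose the set is finite and nonempty. As $\Gamma_Y$ is infinite and connected,
it has an edge $yy'$ with $y\in\neb_\kappa(U)$ and $y'\notin\neb_\kappa(U)$.
After translating by $y^{-1}$, we have $Y\in\PP$, and the ball
$\neb_{\kappa+1}(1)$ meets both $U$ and $G-U$. By Lemma~\ref{lem:LocallyFinite}
there are finitely many such pairs $(U,Y)$. Let $D$ bound the finite diameters
that occur among them.
\end{proof}

\subsection{Covering and isolation}

\begin{prop}[Covering]
\label{prop:Covering}
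There exist $r_0$ and $R$ such that each cube of $C$ lies in $C_R(g)$ for some
$g\in G$ or in $C_{r_0*}(Y)$ for some peripheral coset $Y$.
\end{prop}

\begin{proof}
Let $r_0=\kappa$ and $R=2(2L+D)+2\delta+\kappa$. Given a cube $c$, let $p$ be
the point provided by Lemma~\ref{lem:Helly}.

\textit{Case~1: $\depth(p)\le L+D$.}
For each halfspace $U$ of $c$ we have
$\dist\bigl(\bar p,J(U)\bigr)\le2L+D$, so $\dist(\bar p,U)\le R$ by
Lemma~\ref{lem:Join}. Thus $c$ lies in $C_R(\bar p)$.

\textit{Case~2: $\depth(p)>L+D$.}
Let $Y$ be the coset whose horoball contains $p$, and let $U$ be a halfspace of
$c$. A point of $J(U)$ within $L$ of $p$ lies in the same horoball, at depth
greater than $D$. The endpoints of an excursion through this point are more than
$D$ apart and belong to $Y\cap J(U)\subseteq Y\cap\neb_\kappa(U)$. By
Lemma~\ref{lem:Overlap} the latter set is infinite. Since balls are finite,
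$U\cap\neb_\kappa(Y)$ is infinite as well. Thus $c$ lies in $C_{\kappa*}(Y)$.
\end{proof}

\begin{prop}[Isolation]
\label{prop:Isolation}
For each $r\ge0$ there exists $R$ with the following property. For any
peripheral cosets $Y\ne Y'$ there is $g\in G$ such that $C_R(g)$ contains both
$C_r(Y)\cap C_r(Y')$ and $C_*(Y)\cap C_*(Y')$.
\end{prop}

\begin{proof}
Let $R=4\delta+\kappa+3r$, and let $g\in G$ lie on a geodesic line from $\xi_Y$
to $\xi_{Y'}$. We claim that if $s\ge0$ and a halfspace $U$ contains points
$u\in\neb_s(Y)$ and $u'\in\neb_s(Y')$, then
\begin{equation}
\label{eqn:Dichotomy}
   \dist(g,U)\le4\delta+\kappa
   \qquad\text{or}\qquad
   \dist\bigl(g,\{u,u'\}\bigr)\le2\delta+3s.
\end{equation}
Choose $y\in Y$ and $y'\in Y'$ within $s$ of $u$ and $u'$, respectively.
Complete the line to a hexagon with corners $\xi_Y,y,u,u',y',\xi_{Y'}$, using
the vertical rays over $y$ and $y'$. If $g$ is within $\delta$ of $[u,u']$, then
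Lemma~\ref{lem:Join} gives the first inequality. Otherwise $g$ is within
$\delta+s$ of one of the rays. By \eqref{eqn:Foot} it is then within
$2\delta+2s$ of $y$ or $y'$, which gives the second.

If $U$ is a halfspace of a cube of $C_r(Y)\cap C_r(Y')$, then
\eqref{eqn:Dichotomy} with $s=r$ shows that $\dist(g,U)\le R$.

If $U$ is a halfspace of a cube of $C_*(Y)\cap C_*(Y')$, choose $s$ such that
$U\cap\neb_s(Y)$ and $U\cap\neb_s(Y')$ are both infinite. We can pick $u$ and
$u'$ in these sets farther than $2\delta+3s$ from $g$. The first inequality of
\eqref{eqn:Dichotomy} must then hold, and again $\dist(g,U)\le R$.
\end{proof}

\subsection{The main theorem}
\label{sub:Conclusion}

The next statement contains all three conclusions of \cite[Thm~7.10]{HW14}, and
hence Theorem~\ref{thm:Intro}.

\begin{thm}[Hruska--Wise relative cocompactness]
\label{thm:Main}
Let $G$ be finitely generated and hyperbolic relative to $\PP$. Let
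$H_1,\dots,H_k$ be relatively quasiconvex subgroups, not necessarily finitely
generated, and let $C$ be the cube complex dual to the translates of an
$H_i$--wall for each $i$. Define the subcomplexes $C_\heartsuit$ using a word
metric, or any other proper left-invariant metric on $G$.

There exists $r_0$ such that, if $\heartsuit$ is $*$, or is $r$ or $r*$ with
$r\ge r_0$, then some compact subcomplex $K\subseteq C$ satisfies:
\begin{enumerate}
\item $C=GK\cup\bigcup_{P\in\PP}GC_\heartsuit(P)$.
\item If $gP\ne g'P'$, then $gC_\heartsuit(P)\cap g'C_\heartsuit(P')$ lies in
$GK$, and indeed in a single translate of $K$.
\end{enumerate}
\end{thm}

\begin{proof}
Given two proper left-invariant metrics on $G$, each ball about $1$ in either
metric is finite, and so lies in a ball about $1$ in the other. Thus $C_*(Y)$ is
the same for both metrics. Similarly $C_r(Y)$ and $C_{r*}(Y)$ for either metric
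lie in $C_{r'}(Y)$ and $C_{r'*}(Y)$ for the other, where $r'$ does not depend on
$Y$. Hence Propositions \ref{prop:Covering} and~\ref{prop:Isolation} hold for
the given metric.

Take $r_0$ from Proposition~\ref{prop:Covering}, and set $r=r_0$ if
$\heartsuit=*$. Let $R$ be the larger of the constants provided by the two
propositions. The subcomplex $K=C_R(1)$ is compact, and $gK=C_R(g)$. By
\eqref{eqn:Inclusions}, $C_\heartsuit(Y)$ contains $C_{r_0*}(Y)$, so (1) follows
from Proposition~\ref{prop:Covering}. Since $C_{r*}(Y)\subseteq C_r(Y)$, each of
the three cases of (2) follows from Proposition~\ref{prop:Isolation}.
\end{proof}

\begin{rem}[The hyperbolic case]
When $\PP=\emptyset$ we have $X=\Gamma$, and every point has depth $0$.
Lemmas \ref{lem:Helly} and~\ref{lem:Halfspace} then show at once that
$C=GC_{L+\kappa}(1)$. This is Sageev's cocompactness theorem \cite{Sageev97}.
\end{rem}

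\end{document}
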